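\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{coro}[subsection]{Corollary}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\z}{\Theta}
\newcommand{\md}{M(d,0)}
\newcommand{\ls}{|dH|}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bd}{\mathbb{D}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\numberwithin{equation}{section}
\title{Cohomology of determinant line bundles and numerical strange duality on $\mathbb{P}^2$.}
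\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}{\textbf{Abstract.}} Let $M(d,0)$ be the moduli space of 1-dimensional semistable sheaves on $\p^2$ of degree $d\geq5$ and Euler characteristic 0. For every $r\geq4$ we determine exactly which line bundles $\z_d^r(n)$ on $M(d,0)$ have higher cohomology. We show that the Euler characteristic version of Le Potier's strange duality is equivalent to the version for $h^0$ in ranks $r\leq4$, and is false in every rank $r\geq5$. For $r\geq5$ we also show that the direct image of $\z_d^r$ on the space of plane curves of degree $d$ splits if and only if $d\leq4$.
\end{flushleft}

\section{Introduction.}
Strange duality on curves was proved by Belkale and by Marian and Oprea (\cite{Bel},\cite{MO}). Both proofs use the fact that the two spaces of theta functions have the same dimension. On a curve these dimensions are Euler characteristics, because the line bundles have no higher cohomology. In this article we ask how much of this survives on the projective plane.

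We first recall the set-up (see \cite{Dan},\cite{Y2}). Let $c\in K(\p^2)$ have rank $r>0$, let $u\in K(\p^2)$ have rank $0$ and degree $d>0$, and assume $\chi(c\otimes u)=0$. Assume also that the moduli spaces $M_c$ and $M_u$ of semistable sheaves are not empty. They carry determinant line bundles $\lambda_c(u)$ and $\lambda_u(c)$, and Le Potier conjectured that the theta divisor induces an isomorphism
\[SD_{c,u}:H^0(M_c,\lambda_c(u))^{\vee}\ra H^0(M_u,\lambda_u(c)).\]
Two numerical versions of the conjecture are in use:
\begin{equation}\label{hv}h^0(M_c,\lambda_c(u))=h^0(M_u,\lambda_u(c)),\end{equation}
\begin{equation}\label{cv}\chi(M_c,\lambda_c(u))=\chi(M_u,\lambda_u(c)).\end{equation}
The second one relates K-theoretic Donaldson invariants to sheaves on plane curves (\cite{GY},\cite{G}). The two left hand sides agree by Kawamata--Viehweg vanishing. The difficulty lies on $M_u$, where $\lambda_u(c)$ is usually far from nef.

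The basic case is $c=c^r_n:=r[\mo_{\p^2}]-n[\mo_x]$ and $u=u_d$, the class of degree $d$ and Euler characteristic 0. Then we write $M_c=W(r,0,n)$, $M_u=\md$ and $\lambda_u(c)=\z_d^r(n):=\z_d^r\otimes\pi^*\mo_{\ls}(n)$, where $\pi:\md\ra\ls$ is the support map.

The first cases of the conjecture are due to Danila and Abe (\cite{Dan},\cite{Abe}). Yuan proved it for $c^2_2$ and all $d$ in \cite{Y2}, and left open there whether (\ref{cv}) holds even for this pair. In \cite{Y3} she proved that $SD_{c^r_n,u_d}$ is injective for all $n\geq r$, and bijective for $n=r,r+1$. Little is known about the sheaves $\pi_*\z_d^r$. They are sums of line bundles for $r=1$ and for $d\leq3$ (\cite{Y1}), and G\"ottsche conjectured a splitting for $r=2$ (\cite{G}).

Throughout we put
\[N:=\dim\ls=\frac{d(d+3)}2,\qquad m:=\Big\lfloor\frac{d-3}2\Big\rfloor,\qquad h:=\binom{m+2}2,\]
\[n_0:=rh-d(m+3).\]

\begin{thm}[Theorem \ref{sharp}]\label{A}Let $d\geq5$, $r\geq4$ and $n\in\mathbb{Z}$. Then
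\[H^i(\md,\z_d^r(n))=0\ \text{ for all } i>0\quad\Longleftrightarrow\quad n\geq n_0.\]
If $n<n_0$, then $H^N(\md,\z_d^r(n))\neq0$.
\end{thm}

Kawamata--Viehweg vanishing on $\md$ applies only for $n\geq rh-3d$, which is about $rd^2/8$. The true threshold $n_0$ is about $(r-4)d^2/8$, and so rank 4 is critical.

\begin{thm}[Theorem \ref{nsd}]\label{B}
(1) Let $r\leq4$ and $d\geq3$, with $c_1(c)$ and $\chi(u)$ arbitrary. Then $\lambda_u(c)$ has no higher cohomology, and (\ref{cv}) is equivalent to (\ref{hv}). In particular (\ref{cv}) holds for $(c^r_r,u_d)$ and $(c^r_{r+1},u_d)$ when $r\leq 4$.

(2) For every $r\geq5$, (\ref{cv}) fails for infinitely many pairs $(c^r_n,u_d)$.
\end{thm}

For instance (\ref{cv}) fails for $(r,n,d)=(5,9,17)$. It also fails for $(11,12,5)$, where $SD_{c,u}$ is an isomorphism. The same method gives information on the direct images.

\begin{thm}[Corollary \ref{reg} and Theorem \ref{split}]\label{C}
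(1) For $d\geq5$ and $r\geq4$, the Castelnuovo--Mumford regularity of $\pi_*\z_d^r$ is $n_0+N$. This is also the largest degree of a minimal generator of the module $\bigoplus_nH^0(\z_d^r(n))$.

(2) For $r\geq5$, $\pi_*\z_d^r$ is a direct sum of line bundles if and only if $d\leq4$.
\end{thm}

We prove no new case of the bijectivity of $SD_{c,u}$. The cases of Theorems \ref{A} and \ref{C} that our method does not reach are listed in Remark \ref{limits}.

The idea is to replace $M_u$ by a Bridgeland moduli space on which Kawamata--Viehweg vanishing applies, and to follow the cohomology back through the walls. This way of computing cohomology goes back to Thaddeus \cite{Tha}, and we use it in the form given by Teleman and Halpern-Leistner (\cite{Tel},\cite{HLe}). The walls for 1-dimensional sheaves were studied in \cite{BMW},\cite{Woo},\cite{Mar} and \cite{LZ}, and the descriptions of the largest walls that we use are not new. What we add is a convexity estimate which controls all walls at once, together with the computation of the first nonzero contributions.

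Section 2 fixes notations and recalls the facts on stability conditions that we need. We prove the vanishing in Section 3 and its sharpness in Section 4. Section 5 deals with the splitting of $\pi_*\z_d^r$.

\section{Notations and Preliminaries.}
\begin{enumerate}
\item We work over $\mathbb{C}$, and $H$ is the class of a line. The classes $c,u$ are as in the introduction, and $d\geq3$ unless stated otherwise. We put $n:=c_1(c)^2/2r-\ch_2(c)$, which agrees with the notation $c^r_n$. When only $M_u$ is involved we allow $M_c$ to be empty. If $M_c\neq\emptyset$, then $n\geq0$ by Bogomolov's inequality.

\item\label{Mc} $M_c$ is Gorenstein with rational singularities. If it has positive dimension, then $\lambda_c(u)$ and $\omega_{M_c}^{-1}$ are positive rational multiples of Donaldson's line bundle, which is nef and big (\cite{Dr}, Chapter 8 in \cite{HL}, Section 3 in \cite{BMW}). Hence $H^i(M_c,\lambda_c(u))=0$ for $i>0$.

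\item\label{push} For $r>0$ and $i>0$ we have $R^i\pi_*\z_d^r=0$ (Proposition 4.3 in \cite{Y2}). Put $\mv_r:=\pi_*\z_d^r$, a torsion free sheaf on $\ls\cong\p^N$. Then $H^i(\z_d^r(n))=H^i(\mv_r(n))$, and this is zero for $i>N$.

\item Put $s:=\chi(u)/d-3/2$. For $v\in K(\p^2)$ write $e^{-sH}\ch(v)=(\rho,\delta,\ve)$. Thus $\rho$ is the rank, and $u=(0,d,0)$. Riemann--Roch gives
\begin{equation}\label{euler}\chi(v,v')=\rho\rho'+\tfrac32(\rho\delta'-\delta\rho')+\rho\ve'+\ve\rho'-\delta\delta',\end{equation}
\begin{equation}\label{thetac}\theta_c(v):=\chi(v\otimes c)=r\ve-\big(n+\tfrac r8\big)\rho.\end{equation}

\item\label{stab} For $R>0$ let $\sigma_R$ be the stability condition at the point $(s,R)$ of the usual upper half plane (\cite{ABCH},\cite{MS}). Its slope function is $\theta_R/\delta$, where $\theta_R:=\ve-R^2\rho/2$. Let $\cp_R$ be the abelian category of $\sigma_R$-semistable objects of slope $0$. Its nonzero objects have $\delta>0$, and the Bogomolov inequality for them reads
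\begin{equation}\label{bog}\delta\geq R|\rho|.\end{equation}
At each point $(s',R')$ of the semicircle with center $(s,0)$ and radius $R$, the objects of $\cp_R$ are semistable of slope $s-s'$ (Section 6 in \cite{MS}).

\item Let $\mm_R$ be the stack of objects of class $u$ in $\cp_R$. A \emph{decomposition} at $R$ is a pair $(v,v')$ of classes of nonzero objects of $\cp_R$ with $v+v'=u$. Its \emph{rank} is $\rho(v')$. We call $R$ a \emph{wall} if it has a decomposition of nonzero rank. There are finitely many walls in $[3/2,\infty)$. The stack $\mm_R$ is constant between walls, and above the largest wall it is the stack of semistable sheaves of class $u$. We write $\mm_{R\pm}\subset\mm_R$ for the open substack $\mm_{R\pm\epsilon}$ with $0<\epsilon\ll1$.

\item\label{quiver} Every semicircle as in item \ref{stab} meets a quiver region (Sections 7 and 8 in \cite{ABCH}; see also \cite{BMW},\cite{LZ}). This has the following meaning. Given $R$, there is a heart in $D^b(\p^2)$, equivalent to the category of modules over the Beilinson algebra, such that for all $R'$ near $R$ the category $\cp_{R'}$ consists of the $\theta_{R'}$-semistable modules in the sense of \cite{Kin}. So $\mm_R=[Y/G]$, where $Y$ is open in a scheme of modules and $G$ is a product of general linear groups. The good quotient $M_R:=Y/\!\!/G$ is projective, and the passage to $\mm_{R\pm}$ is a variation of GIT quotients.

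\item\label{line} Let $e_1,e_2,e_3$ be the classes of the simple modules, and $V_1,V_2,V_3$ the tautological bundles on $\mm_R$. For a linear form $\theta$ on $K(\p^2)$ with $\theta(u)=0$, put $\lambda(\theta):=\bigotimes_j(\det V_j)^{-\theta(e_j)}$. If $R^2\in\mathbb{Q}$, a positive multiple of $\theta_R$ gives in this way an ample line bundle on $M_R$. We put
\[L:=\lambda(\theta_c)=\det{}^{-1}R\Gamma(E\otimes c),\]
with $E$ the universal object. The second expression shows that $L$ is defined compatibly on all the stacks $\mm_R$. For large $R$ it is the pullback of $\lambda_u(c)$, and the two have the same cohomology.

\item\label{ideal} The class of $I_Z(j)$, with $Z$ of length $k$, has no semicircular wall if $k=0$. If $k\geq1$, its largest one has center $j-k-\frac12$ and radius $k-\frac12$. Outside this wall and to the left of the line $s'=j$, the semistable objects of this class are the sheaves $I_Z(j)$ (\cite{ABCH}).

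\item\label{dual} Let $u=u_d$, so that $s=-3/2$. The duality $\bd:=R\mathscr{H}om(-,\mo_{\p^2}(-3))[1]$ sends $(\rho,\delta,\ve)$ to $(-\rho,\delta,-\ve)$ and preserves $\sigma_R$-semistable objects of finite slope (\cite{Mar}). So it acts on $\mm_R$, and $\bd^*L\cong L$ by Serre duality.
\end{enumerate}

The next lemma and its proof are due to Li and Zhao \cite{LZ}.
\begin{lemma}\label{ext}Let $R>3/2$ and $A,B\in\cp_R$. Then $\Ext^i(A,B)=0$ for $i\neq0,1$. In particular $Y$ and $\mm_R$ are smooth.
\end{lemma}
\begin{proof}Put $R':=\sqrt{R^2-9/4}$. By item \ref{stab}, at the point $(s-\frac32,R')$ the object $B$ is semistable of slope $\frac32$, and $A(-3)$ is semistable of slope $-\frac32$. So $\Ext^j(B,A(-3))=0$ for $j\leq0$. Serre duality gives the claim for $i\geq2$. For $i<0$ it holds because $A$ and $B$ lie in one heart.
\end{proof}

\section{Vanishing of the higher cohomology.}
In this section we prove the following theorem.
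\begin{thm}\label{van}Let $d\geq3$ and $n>r-3d$. Assume either that $n\geq r(d^2-1)/8-N$, or that $u=u_d$ and $n\geq n_0$. Then $H^i(M_u,\lambda_u(c))=0$ for all $i>0$.
\end{thm}

We assume $n>r-3d$ in the whole section. Define
\[t(R):=\frac{R^2}2-\frac18,\qquad \varphi(R):=r\,t(R)-n-d\Big(R+\frac32\Big),\]
and define $R_0>0$ by $r\,t(R_0)=n+3d$. Our assumption says that $R_0>3/2$. The function $\varphi$ is convex, and
\begin{equation}\label{start}\varphi(R_0)=d\Big(\frac32-R_0\Big)<0.\end{equation}
The \emph{weight} of a decomposition $(v,v')$ is
\[w(v,v'):=-\chi(v,v')-\theta_c(v').\]

\begin{lemma}\label{num}Let $(v,v')$ be a decomposition of rank $\rho$ at $R\geq R_0$.

(1) We have $2R|\rho|\leq d$ and $-\chi(v,v')\geq2$.

(2) If $\rho<0$, then $w(v,v')>0$.

(3) If $\rho>0$, then $w(v,v')\geq\rho(\rho-\varphi(R))$. Equality holds if $\delta(v)$ or $\delta(v')$ equals $R\rho$.
\end{lemma}
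\begin{proof}We have $v=(-\rho,\delta,-R^2\rho/2)$ and $v'=(\rho,\delta',R^2\rho/2)$ with $\delta+\delta'=d$. By (\ref{euler}) and (\ref{thetac}),
\begin{equation}\label{chi}-\chi(v,v')=(1+R^2)\rho^2+\delta\delta'+\tfrac32d\rho,\qquad \theta_c(v')=\rho\,(r\,t(R)-n).\end{equation}
By (\ref{bog}) both $\delta$ and $\delta'$ are at least $R|\rho|$. So $2R|\rho|\leq d$ and $\delta\delta'\geq R|\rho|(d-R|\rho|)$, with equality if one of $\delta,\delta'$ equals $R|\rho|$. Therefore
\[-\chi(v,v')\geq\rho^2+dR|\rho|+\tfrac32d\rho.\]
This proves (3). If $\rho\neq0$ the right hand side is greater than 1, because $R>3/2$. If $\rho=0$, then $\delta$ and $\delta'$ are positive integers, and $-\chi(v,v')=\delta\delta'\geq d-1\geq2$. This proves (1). Finally $r\,t(R)-n\geq3d$, so $\theta_c(v')<0$ for $\rho<0$. Hence (2) follows from (1).
\end{proof}

\begin{lemma}\label{kv}$H^i(\mm_{R_0+},L)=0$ for all $i>0$.
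\end{lemma}
\begin{proof}Let $R\geq R_0$ and let $(v,v')$ be a decomposition at $R$. By Lemma \ref{ext}, the stack of extensions in $\cp_R$ with subobject of class $v$ and quotient of class $v'$ has dimension
\[-\chi(v,v)-\chi(v',v')-\chi(v',v)=\dim\mm_R+\chi(v,v').\]
By Lemma \ref{num} (1), the strictly semistable locus therefore has codimension $\geq2$ in $\mm_R$. The same holds in the normal quotient $M_R$, because the preimage of a divisor of $M_R$ contains a divisor.

Let $X$ be the good quotient of $\mm_{R_0+}$. It has rational singularities by \cite{Bou}. The morphism $X\ra M_{R_0}$ is an isomorphism over the $\sigma_{R_0}$-stable locus, so it is birational on each component. The stable factors of an object of $\mm_{R_0+}$ have classes proportional to $u$. By Kempf's descent lemma, $\lambda(\theta)$ therefore descends to $X$ for every integral $\theta$.

On the stable locus the canonical bundle is
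\[\det R\Hom(E,E)=\bigotimes_j(\det V_j)^{\chi(u,e_j)-\chi(e_j,u)}=\lambda(3d\rho),\]
where we used (\ref{euler}). So $\omega_X=\lambda(3d\rho)$, and $X$ is Gorenstein with canonical singularities. By the choice of $R_0$,
\[L\otimes\omega_X^{-1}=\lambda(\theta_c-3d\rho)=\lambda(r\theta_{R_0}).\]
A power of this bundle is the pullback of an ample bundle on $M_{R_0}$, so it is nef and big. The lemma now follows from Kawamata--Viehweg vanishing.
\end{proof}

Now let $R>R_0$ be a wall. The complement of $\mm_{R\pm}$ in $\mm_R$ is stratified by Harder--Narasimhan types for $\sigma_{R\pm\epsilon}$. The filtrations in question are the Harder--Narasimhan filtrations inside $\cp_R$ for the slope $\mp\rho/\delta$, and their polygons can only go up under specialization.

Let $S$ be the stratum of type $(v_1,\dots,v_k)$, where $v_1$ is the class of the first subobject. Let $Z_S$ be the stack of tuples $(E_1,\dots,E_k)$ of $\sigma_{R\pm\epsilon}$-semistable objects of these classes. It maps to $S$ by direct sum. Since $\Hom(E_i,E_j)=0$ for $i<j$, Lemma \ref{ext} shows that
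\[\mn_S:=\bigoplus_{i<j}\Ext^1(E_i,E_j)\]
is a vector bundle on $Z_S$ of rank $c_S:=-\sum_{i<j}\chi(v_i,v_j)$. Put
\begin{equation}\label{ws}w_S:=\sum_{j=1}^{k-1}w(v_1+\dots+v_j,\ v_{j+1}+\dots+v_k).\end{equation}
The decompositions in this sum have positive rank for the sign $+$, and negative rank for the sign $-$. We write $H^i_S(L)$ for local cohomology, taken in an open substack in which $S$ is closed. The following lemma is the computation behind the quantization theorem of \cite{Tel} and \cite{HLe}.

\begin{lemma}\label{loc}(1) $H^i_S(L)=0$ for $i<c_S$.

(2) If $w_S>0$, then $H^i_S(L)=0$ for all $i$.

(3) If $w_S=0$, then $H^i_S(L)\cong H^{i-c_S}(Z_S,L\otimes\det\mn_S)$.
\end{lemma}
\begin{proof}Choose $\gamma:\gm\ra G$ acting with weight $i$ on a summand of dimension vector $v_i$. Let $P\subset G$ be the stabilizer of the corresponding flag, $U$ its unipotent radical, and $G^{\gamma}$ its Levi subgroup. Then $Z_S=[Y_0/G^{\gamma}]$, with $Y_0$ open in the fixed locus of $\gamma$. Also $S=[Y_1/P]$, where $Y_1$ consists of the modules which preserve the flag and whose associated graded lies in $Y_0$.

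Since $Y$ is smooth, $Y_1\ra Y_0$ is an affine bundle over a smooth base by the theorem of Bia\l ynicki-Birula. So $S$ is smooth. Along $Y_0$ its normal bundle $\mn$ is the part of $\Ext^1(\bigoplus E_i,\bigoplus E_i)$ of positive weight, which is $\mn_S$.

The only local cohomology sheaf of $L$ along $S$ is thus in degree $c_S$, and (1) follows. This sheaf has an exhaustive filtration with quotients
\[\mathcal{F}_a=L\otimes\det\mn\otimes\operatorname{Sym}^a\mn,\qquad a\geq0.\]
Summation by parts shows that $\gamma$ acts on $(L\otimes\det\mn)|_{Y_0}$ with weight $w_S$. So the weights of $\mathcal{F}_a|_{Y_0}$ are at least $w_S+a$.

The cohomology of $\mathcal{F}_a$ on $S$ is the $G^\gamma$-invariant part of the Lie algebra cohomology of $\operatorname{Lie}U$ with values in $R\Gamma(Y_1,\mathcal{F}_a)$. The weights of $\gamma$ on $(\operatorname{Lie}U)^{\vee}$ and on the ideal of $Y_0$ in $Y_1$ are positive. So there is no part of weight zero if $w_S+a>0$. If $w_S=a=0$, the part of weight zero is $R\Gamma(Y_0,\mathcal{F}_0|_{Y_0})$. This proves (2) and (3).
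\end{proof}

\begin{prop}\label{cross}Let $R>R_0$. Assume that at the walls in the open interval $(R_0,R)$ all decompositions of positive rank have positive weight. Then $H^i(\mm_R,L)=0$ for $i>0$. Hence, with $T:=\mm_R\setminus\mm_{R+}$,
\[H^i(\mm_{R+},L)\cong H^{i+1}_T(L)\qquad\text{for all } i>0.\]
The assumption holds if $\varphi(R)\leq1$.
\end{prop}
\begin{proof}Let $R'$ be a wall in $(R_0,R]$. By Lemma \ref{num} (2) and Lemma \ref{loc} (2), $L$ has the same cohomology on $\mm_{R'-}$ and on $\mm_{R'}$. If $R'<R$, the assumption and Lemma \ref{loc} (2) show that it also has the same cohomology on $\mm_{R'}$ and on $\mm_{R'+}$. So $H^i(\mm_R,L)=H^i(\mm_{R_0+},L)$, and Lemma \ref{kv} applies.

If $\varphi(R)\leq1$, then $\varphi<1$ on $(R_0,R)$ by (\ref{start}) and convexity. The assumption then follows from Lemma \ref{num} (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]By (\ref{bog}) all walls satisfy $R\leq d/2$, and
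\[\varphi(d/2)=r(d^2-1)/8-N-n.\]

For $u=u_d$ we have the better bound $R\leq R_1:=m+\frac32$. Indeed, a decomposition with $|\rho|\geq2$ has $R\leq d/4\leq R_1$. If $|\rho|=1$, then $\delta,\delta'\in\frac12+\mathbb{Z}$, and so $R\leq\min(\delta,\delta')\leq R_1$. Since $t(R_1)=h$, we have
\begin{equation}\label{top}\varphi(R_1)=n_0-n.\end{equation}

In both cases there is an upper bound $R^*$ for the walls with $\varphi(R^*)\leq0$. If $R_0\geq R^*$, the theorem is Lemma \ref{kv}. Otherwise apply Proposition \ref{cross} with $R$ slightly larger than $R^*$.
\end{proof}

\section{Sharpness of the bound.}
From now on $u=u_d$ and $L=\z_d^r(n)$. Until Theorem \ref{sharp} we assume $d\geq5$, $r\geq4$ and $n=n_0-1$. Then $m\geq1$ and $d\leq2m+4$, so
\begin{equation}\label{range}n_0-(r-3d)=m\Big(\frac{r(m+3)}2-d\Big)\geq2.\end{equation}
Hence Section 3 applies. We have $R_0<R_1$ because $n+3d<rh$, and $\varphi(R_1)=1$ by (\ref{top}). Proposition \ref{cross} gives
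\begin{equation}\label{red}H^i(\md,L)\cong H^{i+1}_T(L)\quad\text{for } i>0,\qquad T=\mm_{R_1}\setminus\mm_{R_1+}.\end{equation}

We list the strata of $T$. A type $(v_1,\dots,v_k)$ satisfies $R_1\sum|\rho(v_i)|\leq d\leq 2R_1+1$. So $v_1$ has rank $-1$, $v_k$ has rank $1$, and any other factor has rank $0$. Moreover $\delta(v_1)$ and $\delta(v_k)$ lie in $R_1+\mathbb{Z}_{\geq0}$. Put
\[a:=[\mo_{\p^2}(m)],\qquad b:=[\mo_{\p^2}(-m-3)[1]].\]
Both classes have $\delta=R_1$ and $\theta_{R_1}=0$. If $d$ is odd, then $d=2R_1$ and the only type is $(b,a)$. If $d$ is even, then $d=2R_1+1$ and there are three types:
\[S_1:\ (b,\,a+u_1),\qquad S_2:\ (b+u_1,\,a),\qquad S_3:\ (b,\,u_1,\,a).\]
In all cases every summand of (\ref{ws}) is zero, by Lemma \ref{num} (3). So Lemma \ref{loc} (3) applies, and the scalar automorphisms of each factor act trivially on $L\otimes\det\mn_S$. By items \ref{ideal} and \ref{dual} of Section 2, each of the classes $a$ and $b$ contains a single semistable object.

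\begin{prop}\label{odd}If $d$ is odd, then $H^N(\z_d^r(n_0-1))\cong\mathbb{C}$, and $H^i(\z_d^r(n_0-1))=0$ for $i\neq0,N$.
\end{prop}
\begin{proof}For the unique stratum $S$ we have $Z_S=B\gm^2$ and $\mn_S=H^0(\mo_{\p^2}(d))$. So $c_S=N+1$. Now use (\ref{red}) and Lemma \ref{loc} (3).
\end{proof}

Let $H_e$ be the Hilbert scheme of $e$ points on $\p^2$. Let $\ml_k$ be the determinant of the tautological bundle $\mo_{\p^2}(k)^{[e]}$ on $H_e$.

\begin{prop}\label{even}If $d=2e$, then $H^N(\z_d^r(n_0-1))\neq0$, and
\[H^{N-e}(\z_d^r(n_0-1))\cong H^0(H_e,\ \ml_{e-1}^{r}\otimes\ml_{2e}^{-1})^{\oplus2}.\]
\end{prop}
\begin{proof}Here $m=e-2$. The polygons of $S_1$ and $S_2$ are not comparable, and both lie below that of $S_3$. So $S_3$ is closed, and $S_1,S_2$ are disjoint and closed in its complement. We obtain an exact sequence of representations of $SL_3$
\begin{equation}\label{les}H^i_{S_3}(L)\ra H^i_T(L)\ra H^i_{S_1}(L)\oplus H^i_{S_2}(L)\ra H^{i+1}_{S_3}(L)\ra H^{i+1}_T(L).\end{equation}
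The duality $\bd$ exchanges $S_1$ and $S_2$, so the two middle summands have the same dimension.

Consider $S_3$ first. The class $u_1$ has no wall above $1/2$, so its semistable objects are the sheaves $\mo_l(-1)$ with $l\in|H|$. They form the family
\[0\ra\mo(-2)\boxtimes\mo_{|H|}(-1)\ra\mo(-1)\boxtimes\mo_{|H|}\ra\mathcal{F}\ra0.\]
For this family $L=\mo_{|H|}(n)$. The summands $\Ext^1(\mo_l(-1),\mo(m))$ and $H^0(\mo_l(m+2))$ of $\mn_{S_3}$ both have rank $m+3$. By the resolution of $\mathcal{F}$, their degrees are $\binom{m+4}2$ and $\binom{m+3}2$, with sum $(e+1)^2$. The third summand is the trivial bundle with fiber $H^0(\mo_{\p^2}(d-1))$. So
\[c_{S_3}=d+2+\binom{d+1}2=N+2,\qquad H^{N+2}_{S_3}(L)\cong H^0\big(\mo_{|H|}(n+(e+1)^2)\big).\]
Since $r\geq4$ we have $n\geq-4e-1$, and so $n+(e+1)^2\geq e^2-2e\geq0$. Hence $H^{N+2}_{S_3}(L)$ is a nonzero irreducible representation.

By (\ref{red}) and item \ref{push} of Section 2, $H^{N+2}_T(L)=0$. Suppose that $H^N(\md,L)=H^{N+1}_T(L)$ is also zero. Then (\ref{les}) writes $H^{N+2}_{S_3}(L)$ as a direct sum of two representations of equal dimension. This contradicts irreducibility, and the first claim follows.

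Now consider $S_1$. The class $a+u_1$ is that of $I_Z(e-1)$ with $Z$ of length $e$. By item \ref{ideal} of Section 2, its largest wall has center $-3/2$ and radius $R_1$. So $Z_{S_1}=H_e\times B\gm^2$. The bundle $\mn_{S_1}$ has fiber $H^0(I_Z(d))$, so it has rank $N-e+1$ and determinant $\ml_{2e}^{-1}$. The restriction of $L$ is $\ml_{e-1}^r$, because the class of a point contributes a trivial bundle. Finally $H^i_{S_3}(L)=0$ for $i\leq N-e+2$. The second claim now follows from (\ref{red}), (\ref{les}) and Lemma \ref{loc} (3).
\end{proof}

\begin{thm}\label{sharp}Let $d\geq5$ and $r\geq4$. If $n\geq n_0$, then $\z_d^r(n)$ has no higher cohomology. If $n<n_0$, then $H^N(\md,\z_d^r(n))\neq0$.
\end{thm}
\begin{proof}The first statement follows from Theorem \ref{van} and (\ref{range}). For $n=n_0-1$ the second is contained in Propositions \ref{odd} and \ref{even}. A nonzero linear form on $\ls$ induces a surjection $H^N(\mv_r(n-1))\ra H^N(\mv_r(n))$. So the statement holds for all smaller $n$.
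\end{proof}

\begin{thm}\label{nsd}(1) Let $d\geq3$, $r\leq4$ and $M_c\neq\emptyset$. Then neither $\lambda_c(u)$ nor $\lambda_u(c)$ has higher cohomology. Hence (\ref{hv}) and (\ref{cv}) are equivalent, and (\ref{cv}) holds for $(c^r_r,u_d)$ and $(c^r_{r+1},u_d)$.

(2) Let $r\geq5$, $d\geq5$ and $d\equiv1\pmod4$. Put $n:=r(d^2-1)/8-N-1$ and assume $n\geq r$, which is automatic for $d\geq17$. Then
\[\chi(\md,\z_d^r(n))>\chi(W(r,0,n),\lambda_{c^r_n}(u_d)).\]
\end{thm}
\begin{proof}For $\lambda_c(u)$ see item \ref{Mc} of Section 2. In (1) we have $n\geq0>r-3d$ and
\[r(d^2-1)/8-N\leq-(3d+1)/2<0.\]
So Theorem \ref{van} applies. For $n=r,r+1$ the map $SD_{c^r_n,u_d}$ is an isomorphism by \cite{Y2} and \cite{Y3}, which gives the last claim.

In (2) the number $N$ is even and $n=n_0-1$. By Proposition \ref{odd},
\[\chi(\z_d^r(n))=h^0(\z_d^r(n))+1.\]
Since $n\geq r$, the space $W(r,0,n)$ is not empty, and $SD_{c^r_n,u_d}$ is injective by \cite{Y3}. Therefore
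\[h^0(\z_d^r(n))\geq h^0(\lambda_{c^r_n}(u_d))=\chi(\lambda_{c^r_n}(u_d)).\]
Finally $n\geq r$ means $r(h-1)\geq N+1$. For $r=5$ this reads $d^2-12d-53\geq0$, which holds for $d\geq17$.
\end{proof}

The next corollary concerns the multiplication maps discussed at the end of Section 4 in \cite{Y2}.
\begin{coro}\label{reg}Let $d\geq5$ and $r\geq4$. Then $\mv_r$ has regularity exactly $n_0+N$. The map
\[H^0(\mo_{\ls}(1))\otimes H^0(\z_d^r(n))\ra H^0(\z_d^r(n+1))\]
is surjective for $n\geq n_0+N$, and is not surjective for $n=n_0+N-1$.
\end{coro}
\begin{proof}The value of the regularity follows from Theorem \ref{sharp}. Mumford's theorem then gives the surjectivity, and also shows that $\mv_r(n_0+N)$ is globally generated. By Serre duality and Theorem \ref{sharp} there is a nonzero map $\mv_r(n_0+N)\ra\mo_{\ls}$. It is nonzero on global sections. But it kills the image of the multiplication map for $n=n_0+N-1$, because $H^0(\mo_{\ls}(-1))=0$.
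\end{proof}

\section{Splitting of the direct images.}
A sum of line bundles on $\p^N$ has no cohomology in degrees $0<i<N$. For even $d$, Proposition \ref{even} computes a group in this range. For odd $d$ we have to go down to the second wall.

\begin{prop}\label{second}Let $d\geq5$ be odd, $r\geq4$ and $(d,r)\neq(5,4)$. Then
\[H^{N-2}(\md,\z_d^r(n_0-r+1))\cong H^0(\mo_{\p^2}(rm-d))^{\otimes2}\neq0.\]
\end{prop}
\begin{proof}Here $d=2m+3$ and $N=d(m+3)$. Put $n:=n_0-r+1=r(h-1)-N+1$. The condition $n>r-3d$ reads $r(h-2)>dm-1$. It holds for $m=1$, $r\geq5$ and for $m\geq2$, $r\geq4$. In the same cases $rm\geq d$.

Define $R_2$ by $t(R_2)=h-1$. Then $R_2>R_1-1$, and $R_2>R_0$ because $N-1>3d$.

We compute the weights of the decompositions of positive rank. First,
\[\varphi(R_1-1)=r(h-m-1)-n-d(m+2)=d-1-rm<0.\]
By convexity and Lemma \ref{num} (3), the weights are positive at all walls with $R_0<R\leq R_1-1$.

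Next let $R>R_1-1$. Then $R>d/4$, so the rank is 1. Since $\delta,\delta'\in\frac12+\mathbb{Z}$, (\ref{bog}) forces $\delta=\delta'=R_1$. As $t(R)=\chi(v')$ is an integer, we have $t(R)=h-k$ with $k\in\mathbb{Z}_{\geq0}$. Now (\ref{chi}) gives
\[-\chi(v,v')=N+1-2k,\qquad w(v,v')=(r-2)(k-1).\]
So Proposition \ref{cross} applies at $R_2$, which is the case $k=1$. There the complement of $\mm_{R_2+}$ is a single stratum $S$, with $w_S=0$ and $c_S=N-1$.

The only wall above $R_2$ is $R_1$. The bundle $L$ has the same cohomology on $\mm_{R_1-}$ and $\mm_{R_1}$ by Lemma \ref{num} (2) and Lemma \ref{loc} (2). The complement of $\mm_{R_1+}$ in $\mm_{R_1}$ has codimension $N+1$, so removing it does not change $H^{N-2}$. Hence
\[H^{N-2}(\md,L)\cong H^{N-2}(\mm_{R_2+},L)\cong H^0(Z_S,L\otimes\det\mn_S).\]

By items \ref{ideal} and \ref{dual} of Section 2, $Z_S$ parametrizes the pairs $(\bd(I_p(m)),I_q(m))$ with $p,q\in\p^2$. The fiber of $\mn_S$ is $R\Gamma(I_p\otimes^LI_q(d))$. Fix $p$ and use the sequence $0\ra I_q\ra\mo_{\p^2}\ra\mo_q\ra0$. It shows that $L$ has degree $rm$ in $q$, and that $\det\mn_S$ has degree $-d$ in $q$. By duality $L\otimes\det\mn_S$ has the same degree $rm-d$ in $p$. The proposition follows.
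\end{proof}

\begin{prop}\label{four}For $d=4$ and every $r>0$, $\mv_r$ is a direct sum of line bundles.
\end{prop}
\begin{proof}Put $M:=M(4,0)$ and $W:=W(4,0,4)$. They have dimension 17, and $N=14$. By Horrocks' criterion it is enough to show that $H^i(M,\z_4^r(n))=0$ for $0<i<14$ and all $n$. For $n>r$ this follows from Theorem \ref{van}. So let $k:=r-n\geq0$.

Let $D\subset M$ be the theta divisor. We use three facts from \cite{LP} and the appendix of \cite{Y2}. The Fourier transform is a birational morphism $\Phi:M\ra W$. We have $\Phi^*\lambda=\z_4(1)$, where $\lambda:=\lambda_{c^4_4}(u_1)$ is ample. A general point of $D$ is sent to the sum of a fixed bundle and a sheaf in $W(1,0,1)\cong\p^2$, so that $\dim\Phi(D)\leq2$.

Both spaces have canonical singularities, and $\mo_M(-D)=\pi^*\mo(1)\otimes\Phi^*\lambda^{-1}$ is $\Phi$-nef. So $\omega_M(-kD)$ has no higher direct images under $\Phi$. Its direct image is a subsheaf of $\omega_W$, with quotient supported on $\Phi(D)$.

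Since $\lambda$ and $\omega_W^{-1}$ are ample, Kawamata--Viehweg vanishing and Serre duality give $H^j(W,\omega_W\otimes\lambda^{-n})=0$ for $0<j<17$. Hence
\[H^j(M,\omega_M(-kD)\otimes\Phi^*\lambda^{-n})=0\qquad\text{for } 3<j<17.\]
This group is dual to $H^{17-j}(M,\z_4^r(n))$, and we are done.
\end{proof}

\begin{thm}\label{split}If $d\leq4$, then $\pi_*\z_d^r$ is a direct sum of line bundles for all $r>0$. If $d\geq5$, $r\geq4$ and $(d,r)\neq(5,4),(6,4),(8,4)$, then it is not.
\end{thm}
\begin{proof}For $d\leq3$ see \cite{Y1}. The case $d=4$ is Proposition \ref{four}, and odd $d\geq5$ is covered by Proposition \ref{second}.

Let $d=2e\geq6$. By Proposition \ref{even} it is enough to find a nonzero section of $\ml:=\ml_{e-1}^r\otimes\ml_{2e}^{-1}$. We have $\ml_j=\ml_0\otimes\mh^j$, where $\mh$ is given by the divisor of subschemes meeting a fixed line. Let $k$ be the least positive integer with $\binom{k+2}2\geq e$. Then $e$ general points impose independent conditions on curves of degree $k$, so $\ml_k$ has a nonzero section. Since
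\[\ml=\ml_k^{r-1}\otimes\mh^{f},\qquad f:=r(e-1-k)-2e+k,\]
we are done whenever $f\geq0$. The number $f$ increases with $r$.

For $e=3$ we get $f=r-5$, and for $e=4$ we get $f=r-6$. Let $e\geq5$ and $r=4$, so that $f=2e-4-3k$. If $k=2$ this is nonnegative. If $k\geq3$, then $e>\binom{k+1}2$ gives $f\geq k^2-2k-2>0$.

There remains $(e,r)=(4,5)$. Here $\ml=\ml_2^2\otimes\det\mathcal{T}_{\p^2}^{[4]}$, with $\mathcal{T}_{\p^2}$ the tangent bundle. We have $h^0(\mathcal{T}_{\p^2})=8$, and no nonzero vector field vanishes at four general points. So the last factor has a nonzero section, and the proof is complete.
\end{proof}

\begin{rem}\label{limits}Our argument starts from Lemma \ref{kv}, and so it needs $n>r-3d$. For $r=2,3$ and large $d$, the number $n_0$ lies far below this range. In these two ranks we obtain the vanishing for all $n>r-3d$, which covers every case relevant to strange duality. We obtain neither the exact threshold nor a statement on splitting for $d\geq5$. We also leave the splitting undecided for $(d,r)=(5,4),(6,4),(8,4)$.
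\end{rem}

\end{document}
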